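\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ind}{{\mathbf 1}}

\title[Random walks in random environment with long jumps]{Law of large numbers
and fluctuations for one-dimensional random walks in random environment with
long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the law of large numbers for every random walk in an ergodic environment
on $\bb Z$ whose jumps satisfy an integrable tail bound. This solves a problem of
Comets and Popov. For independent environments with stable-like jumps of index
$1<\alpha<2$, we prove that directional transience implies non-zero speed, that a
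walk with zero speed moves on the scale $t^{1/\alpha}$, and that a ballistic walk
with regular tails has a stable scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

The first question about a random walk in a random environment is whether it has
an asymptotic speed. For nearest-neighbor walks on $\bb Z$ it was answered by
Solomon \cite{Sol}, who also found that a transient walk may have zero speed.
The fluctuations were described by Kesten, Kozlov and Spitzer \cite{KKS} in the
transient case and by Sinai \cite{Sin} in the recurrent case. Products of random
matrices allow one to extend much of this theory to bounded jumps \cite{Key},
\cite{Bre}, \cite{BG}.

Much less is known when the jumps are unbounded. Andjel \cite{And} proved a
zero--one law for jumps with exponential tails. Comets and Popov \cite{CP} proved
a law of large numbers for uniformly elliptic, ergodic environments with jump tails
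$O(r^{-\alpha})$, $\alpha>1$. They assume a deterministic, summable bound on the
Green function of the walk and of its truncations, which excludes large traps.
They posed the problem of obtaining the law of large numbers for polynomial tails
under weaker conditions, and in particular of relaxing this last assumption. Wang
\cite{Wan} replaced it by the integrability of the hitting time of the positive
half-line, for uniformly elliptic walks whose jump probabilities are
$O(|z|^{-3-\epsilon})$.

In this article we show that no substitute for the assumption is needed. If the
tails of the jumps are bounded by a summable function, then $X_t/t$ converges
almost surely. We assume no transience, ellipticity, mixing or reversibility. The
limit is deterministic for irreducible walks, and it is non-zero as soon as the
Green function at the origin is integrable. The usual first step, a zero--one law
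for the direction of escape, is not available here: we show by an example that this
law fails for polynomial tails.

We then consider independent environments in which a jump of size $z$ has
probability comparable to $|z|^{-1-\alpha}$, $1<\alpha<2$. Scaling limits for
stable-like processes are known in symmetric media \cite{CCKW1}, for
divergence-free drifts \cite{CY} and in periodic media \cite{CCKW2}. In these cases
an invariant measure is available from the start. For L\'evy flights in a weak
random force field, Fogedby \cite{Fog} predicted by a renormalization group
computation that the displacement remains of order $t^{1/\alpha}$, even though in
dimension one the disorder is relevant for $\alpha>3/2$. We prove the following
alternative, at any strength of the disorder. Either the speed is zero, and the
walk oscillates on the scale $t^{1/\alpha}$, or the speed is non-zero, and the
fluctuations are those of the compensated jumps, which have a stable limit when the
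tails are regular. In particular, neither Solomon's transient regime of zero speed
nor Sinai's regime occurs. For nearest-neighbor walks in dimension $d\geq2$, a proof
that directional transience implies ballisticity appears in the recent preprint
\cite{OAI}.

The proofs use the dimension through one fact: the net number of crossings of a bond
is $0$ or $\pm1$. For the law of large numbers we study, as in \cite{Var}, the
limit points of empirical measures along the path. These may be singular with
respect to the law of the environment, but counting crossings shows that their
singular part carries no drift. A non-zero limit point of $X_t/t$ therefore produces
an absolutely continuous invariant measure, to which the argument of Kozlov
\cite{Koz} applies. For stable-like jumps, we count crossings with a harmonic
weight. This shows that every interval of length $n$ delays the walk for a time of
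order $n^\alpha$ in at least one direction, and leads to a finite-size criterion
for ballisticity in the spirit of Sznitman \cite{Szn}. The stable limit is
identified as in Jara's work on the tagged particle \cite{Jar}, through exponential
martingales and a law of large numbers for the environment process. We do not
identify a limit law in the case of zero speed.

The article is organized as follows. Section \ref{s2} contains the definitions and
the results. In Section \ref{s3} we prove the law of large numbers and construct the
counterexample to the zero--one law. In Section \ref{s4} we prove the alternative
for stable-like jumps, and in Section \ref{s5} we obtain the scaling limit in the
ballistic case.

\section{The random walk with long jumps}
\label{s2}

Fix a non-increasing function $\varphi$ on the non-negative integers with
$\sum_r\varphi(r)<\infty$. Let $\mc M$ be the set of probability vectors $\pi$ on
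$\bb Z$ such that
\begin{equation}
\label{tail}
\sum_{|z|\geq r}\pi(z)\leq\varphi(r)\quad\text{for every } r\geq0 .
\end{equation}
With the topology of pointwise convergence, $\mc M$ and $\Omega=\mc M^{\bb Z}$ are
compact and metrizable. An element $\omega=(\omega_x)_{x\in\bb Z}$ of $\Omega$ is
called an {\em environment}. Let $(\theta\omega)_x=\omega_{x+1}$, and let $\bb P$ be
a probability measure on $\Omega$ which is invariant and ergodic under $\theta$. We
write $\bb E$ for its expectation and $\|\cdot\|_p$ for the norm of $L^p(\bb P)$.

Given $\omega$, let $X_t$, $t=0,1,\dots$, be the Markov chain that jumps from $x$ to
$x+z$ with probability $\omega_x(z)$. Its law and expectation starting from $x$ are
$P_x$ and $E_x$, and $\mathbf P=\bb P(d\omega)P_0$ is the annealed law. The
generator and the local drift are
\[
Lf(x)=\sum_z\omega_x(z)\big[f(x+z)-f(x)\big],\qquad b(\omega)=\sum_z z\,\omega_0(z).
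\]
We denote by $G(x,y)$ the expected number of visits to $y$ under $P_x$, and we set
\[
\tau_y=\min\{t\geq0: X_t>y\},\qquad U_y=E_y[\tau_y].
\]
The {\em environment process} $\theta^{X_t}\omega$ is a Markov chain with kernel
$\Pi f(\omega)=\sum_z\omega_0(z)f(\theta^z\omega)$.

\subsection{The law of large numbers}

\begin{theorem}
\label{t1}
The limit $V=\lim_{t\to\infty}X_t/t$ exists $\mathbf P$-a.s. Moreover:
\begin{itemize}
\item[i)] Assume that $\bb P$-a.s. the site $1$ can be reached from $0$. Then $V$ is
a constant $v$. If $v\neq0$, the environment process has an ergodic invariant
probability $\bb Q$ equivalent to $\bb P$, and $v=\int b\,d\bb Q$.
\item[ii)] If $\bb E[G(0,0)]<\infty$, then $V\neq0$ a.s. If $\bb E[U_0]<\infty$,
then $V>0$ a.s.
\end{itemize}
\end{theorem}

The hypotheses of \cite{CP} imply that $\omega_0(1)$ is bounded below and $U_0$ is
bounded above, so Theorem \ref{t1} contains the law of large numbers obtained there.
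The summability of $\varphi$ cannot be weakened, since a homogeneous walk with
non-integrable jumps satisfies $\limsup|X_t|/t=\infty$. The next statement shows
that, when $v=0$, the direction of escape can be random.

\begin{proposition}
\label{p1}
For every $\alpha>1$ there is an ergodic environment with $\omega_0(\pm1)\geq1/3$
and $\sum_{|z|\geq r}\omega_0(z)\leq r^{-\alpha}$ for $r\geq1$, such that both
$\{X_t\to+\infty\}$ and $\{X_t\to-\infty\}$ have positive probability.
\end{proposition}

\subsection{Stable-like jumps}

We call the environment {\em stable-like} if the vectors $\omega_x$ are independent
and identically distributed and, for some $\alpha\in(1,2)$ and $\Lambda<\infty$,
\begin{equation}
\label{stab}
\Lambda^{-1}|z|^{-1-\alpha}\leq\omega_0(z)\leq\Lambda|z|^{-1-\alpha}
\quad\text{for every } z\neq0,\quad \bb P\text{-a.s.}
\end{equation}
No symmetry is assumed, and $\Lambda$ is arbitrary. By Theorem \ref{t1} the walk has
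a deterministic speed $v$. For $n\geq1$ define
\[
\xi_n(x)=P_x\big(X\text{ leaves }(x-3n,x+9n)\text{ to the left}\big).
\]

\begin{theorem}
\label{t2}
There are positive constants $\delta_0,c,C$, depending only on $\alpha$ and
$\Lambda$, such that the following holds in every stable-like environment.
\begin{itemize}
\item[i)] These three conditions are equivalent: $v>0$;
$\mathbf P(X_t\to+\infty)>0$; $\bb E[\xi_n(0)]\leq\delta_0$ for some $n$.
\item[ii)] If $v=0$, then $\limsup X_t=+\infty$ and $\liminf X_t=-\infty$ a.s., and
for all $t,R\geq1$,
\begin{equation}
\label{zero}
c\min\{1,tR^{-\alpha}\}\leq\mathbf P\Big(\max_{s\leq t}|X_s|\geq R\Big)\leq CtR^{-\alpha}.
\end{equation}
\end{itemize}
\end{theorem}

Negative speeds are characterized by reflection. Part ii) applies whenever $\bb P$
is invariant under reflection. An example is the lattice version of the model of
\cite{Fog}, in which a symmetric random bias is added to the unit jumps of a fixed
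symmetric kernel.

\begin{theorem}
\label{t3}
Let the environment be stable-like with $v\neq0$, and consider the martingale
$N_t=X_t-\sum_{s<t}b(\theta^{X_s}\omega)$. Then
\begin{equation}
\label{appr}
X_t-vt=N_t+o(t^{1/\alpha})\quad\mathbf P\text{-a.s.}
\end{equation}
For $\bb P$-a.e. $\omega$, the processes $n^{-1/\alpha}(X_{\lfloor nt\rfloor}-vnt)$
are tight under $P_0$ in the Skorohod space $\mc D([0,\infty),\bb R)$. If in
addition the limits $w_\pm=\lim_{r\to\infty}r^\alpha\sum_{\pm z>r}\omega_0(z)$ exist
$\bb P$-a.s., these processes converge in distribution to the stable L\'evy process
$Z_t$ given by
\[
\log E\big[e^{i\lambda Z_t}\big]=t\big\{W_+\psi(\lambda)+W_-\psi(-\lambda)\big\},
\qquad
\psi(\lambda)=\int_0^\infty\big(e^{i\lambda u}-1-i\lambda u\big)\frac{\alpha\,du}{u^{1+\alpha}},
\]
where $W_\pm=\int w_\pm\,d\bb Q>0$.
\end{theorem}

\section{Law of large numbers for $X_t$: the ergodic case}
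\label{s3}

Consider the empirical measure of the environment process,
\[
Q_t=\frac1t\sum_{s<t}\delta_{\theta^{X_s}\omega}.
\]
For a measure $Q$ on $\Omega$, we denote by $Q^a$ its absolutely continuous part
with respect to $\bb P$.

\subsection{The singular part carries no drift}

\begin{lemma}
\label{l1}
The following holds $\mathbf P$-a.s. The sequence $X_t/t$ is bounded, and for every
limit point $(u,Q)$ of $(X_t/t,Q_t)$, the measure $Q^a$ is $\Pi$-invariant and
$\int b\,dQ^a=u$.
\end{lemma}

\begin{proof}
For a bounded function $f$ on $\Omega$, let $S_zf=\sum_{0\leq j<z}f\circ\theta^j$ if
$z\geq0$ and $S_zf=-\sum_{z\leq j<0}f\circ\theta^j$ if $z<0$. Then
$S_{x+z}f=S_xf+(S_zf)\circ\theta^x$. Define
\[
Ff(\omega)=\sum_z\omega_0(z)S_zf(\omega)=\sum_{j\in\bb Z}a_j(\omega)f(\theta^j\omega),
\]
where $a_j=\sum_{z>j}\omega_0(z)$ for $j\geq0$ and $a_j=-\sum_{z\leq j}\omega_0(z)$
for $j<0$. By \eqref{tail}, $|a_j|\leq\varphi(|j|)$, and $F$ and $\Pi$ are bounded
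operators on $C(\Omega)$. Notice that $F1=b$.

Let $\mc F_t$ be the filtration of the walk, and let $D_t$ be
$\mc F_{t+1}$-measurable with $|D_t|\leq C|X_{t+1}-X_t|$. Then
\begin{equation}
\label{mlln}
\frac1t\sum_{s<t}\big(D_s-E_0[D_s|\mc F_s]\big)\to0\quad P_0\text{-a.s.}
\end{equation}
Indeed, put $D'_s=D_s\ind\{|X_{s+1}-X_s|\leq s\}$. By \eqref{tail} we have
$D_s'=D_s$ for all large $s$, $E_0[|D_s-D_s'|\,|\mc F_s]\to0$ uniformly, and
$\sum_{s\geq1}s^{-2}E_0[(D_s')^2]<\infty$. Thus \eqref{mlln} follows from martingale
convergence and Kronecker's lemma.

Apply \eqref{mlln} to the increments of $f(\theta^{X_t}\omega)$ and of
$S_{X_t}f(\omega)$. We obtain that, a.s. and for all $f$ in a countable dense subset
of $C(\Omega)$ containing the function $1$,
\[
\int(\Pi f-f)\,dQ_t\to0,\qquad \frac1tS_{X_t}f(\omega)-\int Ff\,dQ_t\to0 .
\]
The case $f=1$ shows that $X_t/t$ is bounded. By the ergodic theorem we may also
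assume that $S_xf(\omega)=x\,\bb E[f]+o(|x|)$ as $|x|\to\infty$, for the same
functions. Therefore, for every limit point $(u,Q)$, the measure $Q$ is
$\Pi$-invariant and
\begin{equation}
\label{flux}
\int Ff\,dQ=u\,\bb E[f]
\end{equation}
for all $f\in C(\Omega)$. Both sides of \eqref{flux} are integrals of $f$ against
finite signed measures, so the identity extends to bounded Borel functions.

The singular part of $Q$ is carried by a Borel set $\mc N$ with $\bb P(\mc N)=0$.
Replacing $\mc N$ by the union of its translates, we can assume that
$\theta\mc N=\mc N$. Then $Q^a=\ind_{\mc N^c}Q$, and multiplication by
$\ind_{\mc N^c}$ commutes with $\Pi$ and with $F$. Hence $Q^a$ is $\Pi$-invariant,
and \eqref{flux} with $f=\ind_{\mc N^c}$ reads $\int b\,dQ^a=u$.
\end{proof}

The lemma and its proof remain valid if each site carries a mark in $\{0,1\}$ which
the walk ignores, provided the marked environment is stationary and ergodic.

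\subsection{Existence of the speed}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mc I$ be the set of $\Pi$-invariant probabilities which are absolutely
continuous with respect to $\bb P$. If $\mc I$ is empty, Lemma \ref{l1} gives
$X_t/t\to0$, and i) holds with $v=0$. Assume that $\mc I$ is not empty. Since it is
closed under countable convex combinations, there is $\bb Q\in\mc I$ for which the
set $D=\{d\bb Q/d\bb P>0\}$ has maximal $\bb P$-measure. Every element of $\mc I$ is
then carried by $D$.

By the ergodic theorem for the environment process started from $\bb Q$ and by
\eqref{mlln}, $X_t/t$ converges $P_0$-a.s. for $\bb P$-a.e. $\omega\in D$. By
translation invariance and the Markov property, $X_t/t$ converges $\mathbf P$-a.s. on
the event that $\theta^{X_t}\omega\in D$ for some $t$.

To treat the complementary event, give the site $x$ the mark
$\ind_D(\theta^x\omega)$. The marked environment is stationary and ergodic. The set
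$D'$ of marked environments with mark $0$ at the origin is open and closed. An
absolutely continuous invariant probability for the marked environment projects to an
element of $\mc I$, and so gives no mass to $D'$. If the environment process never
enters $D$, every limit point $Q$ of the marked empirical measures is carried by
$D'$. It follows that $Q^a=0$, and Lemma \ref{l1} gives $X_t/t\to0$. This proves the
existence of $V$.

For i) we argue as in \cite{Koz}. Let $A$ be a Borel set such that $\Pi\ind_A=1$
$\bb P$-a.s. on $A$. For a.e. $\omega\in A$ we have $\theta^x\omega\in A$ for every
$x$ that can be reached from $0$, and in particular $\theta\omega\in A$. Hence
$\bb P(A)\in\{0,1\}$. This applies to $A=D$, because
$\int\Pi\ind_{D^c}\,d\bb Q=\bb Q(D^c)=0$, so $\bb Q$ is equivalent to $\bb P$. It
then applies to the invariant sets of the stationary environment process, which is
therefore ergodic. We conclude that $V=\int b\,d\bb Q$.

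For ii), the exit time $\sigma_N$ of $[-N,N]$ satisfies
$E_0[\sigma_N]\leq\sum_{|x|\leq N}G(x,x)$. If $G(0,0)$ is integrable, this is a.s.
$O(N)$. By Fatou's lemma $\liminf\sigma_N/N<\infty$ a.s., so $V\neq0$. The second
claim follows in the same way from $E_0[\tau_N]\leq\sum_{y=0}^NU_y$, which is
obtained by cutting the path at its successive maxima.
\end{proof}

\subsection{Failure of the zero--one law}

\begin{proof}[Proof of Proposition \ref{p1}]
Independently, let each site be a {\em trap} of type $(k,+)$ or $(k,-)$, $k\geq10$,
each type having probability $2^{-k}$, and let it be an ordinary site with the
remaining probability. We call $k$ the level. The {\em well} of a trap of level $k$
at $x$ is $[x-k^2,x+k^2]$. A trap is {\em clean} if its well does not meet the well
of another trap of equal or higher level. The wells of clean traps are disjoint.

Outside these wells the walk is simple and symmetric. Let $x$ be a clean trap of type
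$(k,\pm)$. At the other sites of its well, the walk makes a unit step towards $x$
with probability $2/3$ and away from $x$ with probability $1/3$. Let $x'$ be the
nearest trap of type $(k+1,\pm)$ in the direction $\pm$. From $x$ the walk makes each
unit step with probability $1/3$, jumps to $x'$ with additional probability
$|x'-x|^{-\alpha}/3$, and otherwise stays in place. This environment satisfies the
required bounds, and it is ergodic, being a factor of an independent sequence.
Starting from $x$, the probability of leaving the well before making the jump to $x'$
is at most $2^{1-k^2}|x'-x|^\alpha$.

Let $x_{10}$ be the first trap of type $(10,+)$ to the right of $0$, and let
$x_{k+1}$ be the first trap of type $(k+1,+)$ to the right of $x_k$. The expected
number of traps of level $k$ in $[0,k^32^k]$ that are not clean is at most
$Ck^3\sum_{j\geq k}j^22^{-j}$, which is summable. By the Borel--Cantelli lemma, a.s.
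and for all large $k$, we have $2^{k/2}\leq x_{k+1}-x_k\leq k^22^k$ and $x_k$ is
clean. With positive probability the walk therefore follows these traps from some
index on, without leaving their wells, and tends to $+\infty$. The other direction
is symmetric.
\end{proof}

\section{Transience and ballisticity: the stable-like case}
\label{s4}

From now on the environment is stable-like. In this section, $c$ and $C$ depend only
on $\alpha$ and $\Lambda$, unless stated otherwise. For $x\leq y$ let
\[
\gamma(y,x)=E_y\big[\#\{t<\tau_y:X_t=x\}\big],
\]
and let $\gamma(y,x)=0$ for $x>y$. Then $U_y=\sum_x\gamma(y,x)$. Theorem \ref{t2} is
a consequence of the following two propositions.

\begin{proposition}
\label{p2}
If $\bb E[\xi_n(0)]\geq\delta>0$ for every $n$, then for all $t,R\geq1$,
\[
\mathbf P\Big(\max_{s\leq t}X_s\geq R\Big)\leq C(\delta)\,tR^{-\alpha}.
\]
\end{proposition}

\begin{proposition}
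\label{p3}
For every $p\geq1$ there is $\delta(p)=\delta(p,\alpha,\Lambda)>0$ such that, if
$\bb E[\xi_n(0)]\leq\delta(p)$ for some $n$, then
\begin{equation}
\label{green}
\sum_{x\leq0}\|\gamma(0,x)\|_p<\infty .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\delta_0=\delta(p)$, where $p=p(\alpha)$ is defined in \eqref{expo} below. If
$\bb E[\xi_n(0)]\leq\delta_0$ for some $n$, then $\bb E[U_0]<\infty$, and $v>0$ by
Theorem \ref{t1}. Otherwise Proposition \ref{p2} applies, and $v\leq0$.

If $v=0$, Proposition \ref{p2} thus applies to the walk and to its reflection, which
gives the upper bound in \eqref{zero}. The lower bound holds because each step has
conditional probability at least $cR^{-\alpha}$ of being longer than $2R$.

By \eqref{zero}, the sum $\sum_{t\leq s<2t}(1+|X_s|)^{-\alpha}$ exceeds $\epsilon$
with probability at least $1-C\epsilon$ for all large $t$. Hence
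$\sum_s(1+|X_s|)^{-\alpha}=\infty$ a.s. For $K\geq1$ we have
$P_0(\pm X_{s+1}\geq K|\mc F_s)\geq c(K+|X_s|)^{-\alpha}$, so the conditional
Borel--Cantelli lemma shows that the walk oscillates. Consequently
$\mathbf P(X_t\to+\infty)>0$ if and only if $v>0$.
\end{proof}

\subsection{Barriers}

Both propositions rest on a deterministic lemma. Informally, if an interval is not
almost always left to the right, then crossing it to the right takes a time of order
$n^\alpha$, whatever the environment outside.

\begin{lemma}
\label{l2}
Let $l,r\in[2n,10n]$ be integers and let $h(x)$ be the $P_x$-probability of leaving
$(-l,r)$ to the right, with $h=0$ on $(-\infty,-l]$ and $h=1$ on $[r,\infty)$. Assume
that the average of $1-h$ over $[-n,n]$ is at least $\delta>0$. Then there is a
function $\Phi:\bb Z\to[-4/\delta,1]$ such that
\[
\Phi=0\text{ on }(-\infty,-l],\qquad \Phi\leq0\text{ on }(-\infty,-n],\qquad
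\Phi=1\text{ on }[r,\infty),
\]
\[
L\Phi(x)\leq C\delta^{-2}(n+|x|)^{-\alpha}\,\ind\{x<r\}\quad\text{for every }x .
\]
\end{lemma}

\begin{proof}
Define
\[
\Theta(x)=\frac1{2n+1}\sum_{|k|\leq n}\ind\{k<x\}\big(h(x)-h(k)\big).
\]
Let $x\in(-l,r)$. Since $Lh(x)=0$,
\[
L\Theta(x)=\frac1{2n+1}\sum_y\omega_x(y-x)\sum_{|k|\leq n}
\big(\ind\{k<y\}-\ind\{k<x\}\big)\big(h(y)-h(k)\big).
\]
Only the sites $k$ between $x$ and $y$ contribute. We bound $|h(y)-h(k)|$ by
$|h(y)-h(x)|+|h(k)-h(x)|$. In the first term we sum over $k$. In the second we sum
over $y$, using that for $k\neq x$, by \eqref{stab},
\[
\sum_{|y-x|\geq|k-x|}\omega_x(y-x)\leq C|k-x|\,\omega_x(k-x),
\]
and that $|k-x|\leq11n$. By the Cauchy--Schwarz inequality, since $\alpha<2$,
\[
|L\Theta(x)|\leq C\sum_z\omega_x(z)\min\Big\{\frac{|z|}n,1\Big\}\,|h(x+z)-h(x)|
\leq Cn^{-\alpha/2}\,\Gamma(x)^{1/2},
\]
where $\Gamma(x)=\sum_z\omega_x(z)(h(x+z)-h(x))^2=L(h^2)(x)$. Therefore
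$\Phi_0=\Theta-\frac\delta2h^2$ satisfies
\[
L\Phi_0\leq Cn^{-\alpha/2}\,\Gamma^{1/2}-\frac\delta2\Gamma\leq C\delta^{-1}n^{-\alpha}
\quad\text{in }(-l,r).
\]
Moreover $|\Phi_0|\leq2$, $\Phi_0=0$ on $(-\infty,-l]$, $\Phi_0\leq0$ on
$(-\infty,-n]$, and $\Phi_0$ equals a constant $a\geq\delta/2$ on $[r,\infty)$. Take
$\Phi=\min\{\Phi_0/a,1\}$. We have $L\Phi\leq0$ where $\Phi=1$, and
$L\Phi\leq L\Phi_0/a$ elsewhere. Finally, for $x\leq-l$,
$L\Phi(x)\leq\sum_{y>-n}\omega_x(y-x)\leq C(n+|x|)^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
In this proof the constants may depend on $\delta$. Let
$n=\lceil C_1t^{1/\alpha}\rceil$, with $C_1$ large. For $i\geq1$ let $x_i=12ni$, and
let $h_i$ be the probability of leaving $(x_i-2n,x_i+10n)$ to the right. We say that
$i$ is a {\em barrier} if the average of $1-h_i$ over $[x_i-n,x_i+n]$ is at least
$\delta/2$. These events are independent. Each has probability at least $\delta/2$,
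because $1-h_i\geq\xi_n$ on $[x_i-n,x_i+n]$.

Let $\sigma_i$ be the entrance time of $[x_i-2n,\infty)$. Let $i$ be a barrier, let
$\Phi$ be the corresponding function of Lemma \ref{l2}, and let $x\leq x_i-n$. If
$C_1$ is large, then
\[
E_x[\Phi(X_{t\wedge\sigma_{i+1}})]\leq Ctn^{-\alpha}\leq1/2 .
\]
Since $\Phi(X_{\sigma_{i+1}})=1$ and $\Phi\geq-C$, it follows that
$P_x(\sigma_{i+1}>t)\geq c$.

Say that a barrier $i$ is {\em met} if $\sigma_i\leq t$ and $X_{\sigma_i}\leq x_i-n$.
By the strong Markov property, the number of barriers met has a geometric tail,
uniformly in $\omega$. If a barrier $i$ is not met and $\sigma_i\leq t$, a single jump
has covered $[x_i-2n,x_i-n]$. There are at most $J/n$ such indices, where $J$ is the
total length of the positive jumps longer than $n$ made up to time $t$.

Let $m=\lfloor R/12n\rfloor$. We may assume that $m$ exceeds a large constant, since
otherwise the claim is trivial. If $\max_{s\leq t}X_s\geq R$, then $\sigma_i\leq t$
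for all $i\leq m$. Outside an event of probability $Ce^{-cm}$, at least $\delta m/4$
of these indices are barriers and at most $\delta m/8$ barriers are met. In that case
$J\geq u:=\delta mn/8$.

A jump longer than $u$ occurs with probability at most $Ctu^{-\alpha}$. The sum of the
jumps in $(n,u]$ has compensator at most $Ctn^{1-\alpha}\leq Cn\leq u/2$, and its
martingale part has variance at most $Ctu^{2-\alpha}$. Hence
$P_0(J\geq u)\leq Ctu^{-\alpha}$. We conclude by noticing that $u\geq cR$ and
$e^{-cm}\leq Cm^{-\alpha}\leq CtR^{-\alpha}$.
\end{proof}

\subsection{The finite-size criterion}

We bound the time spent in a block by the number of times the walk comes back through
a barrier placed to its right. That number is controlled in turn by the time spent
further to the right, so the resulting system of inequalities is triangular.

\begin{proof}[Proof of Proposition \ref{p3}]
Let $\eta$ be small, assume $\bb E[\xi_n(0)]\leq\eta^3$, and write $\xi=\xi_n$. From
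any site of $(y-3n,y+9n)$ the walk jumps out to the left with probability at least
$cn^{-\alpha}$. Therefore
\begin{equation}
\label{exit}
1\leq E_y\big[\text{exit time of }(y-3n,y+9n)\big]\leq Cn^\alpha\xi(y),
\end{equation}
and in particular $1\leq C\eta n^\alpha$.

Call $j\in\bb Z$ {\em good} if the average of $\xi$ over $[(j-1)n,(j+1)n]$ is at most
$\eta^2$. This event has probability at least $1-\eta$, and it depends only on the
environment in $((j-4)n,(j+10)n)$. Let $B_k=[kn,(k+1)n)$, and let $k+m_k$ be the
smallest good index which is at least $k+5$. Define
\[
a_k=\begin{cases}\eta,&\text{if $k+1$ and $k+5$ are good,}\\
m_k^\alpha,&\text{otherwise.}\end{cases}
\]

\smallskip
{\em Step 1: one passage.} Fix $k$ and let $j=k+m_k$. Let $S$ be the supremum, over
all starting points, of the expected number of visits to $B_k$ before the walk enters
$[(j+4)n,\infty)$. We claim that
\begin{equation}
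\label{pass}
S\leq Ca_kn^\alpha .
\end{equation}
At each visit the walk jumps to that half-line with probability at least
$c(m_kn)^{-\alpha}$, so $S\leq C(m_kn)^\alpha$.

Suppose now that $k+1$ and $k+5$ are good. The set
$A=\{y\in[kn,(k+2)n]:\xi(y)\leq\eta\}$ misses at most $3\eta n$ sites of this
interval. For $x\in B_k$, at least half of the $\lceil6\eta n\rceil$ sites following
$x$ belong to $A$, so the walk jumps from $x$ to $A$ with probability at least
$c\lceil6\eta n\rceil^{-\alpha}$. The expected number of visits to $B_k$ before
hitting $A$ is thus at most $C\eta n^\alpha$. From $y\in A$, by \eqref{exit}, the walk
leaves $(y-3n,y+9n)$ in expected time at most $C\eta n^\alpha$. With probability at
least $1-\eta$ it is then in $[(j+4)n,\infty)$. Hence $S\leq C\eta n^\alpha+\eta S$,
which proves \eqref{pass}.

\smallskip
{\em Step 2: the number of passages.} Let $\zeta$ be an independent time with
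$P(\zeta\geq t)=(1-\lambda)^t$, where $0<\lambda\leq n^{-\alpha}$. Put
$\rho=\zeta\wedge\tau_0$ and
\[
\ell_k=n^{-\alpha}E_0\big[\#\{t:\ t\leq\zeta,\ t<\tau_0,\ X_t\in B_k\}\big].
\]
These numbers are finite, and $\ell_k=0$ for $k>0$. We claim that, with $j=k+m_k$,
\begin{equation}
\label{tri}
\ell_k\leq Ca_k\Big\{\ind\{j\geq-3\}+\sum_{r\geq-4}(1+|r|)^{-\alpha}\ell_{j+r}\Big\}.
\end{equation}

Let $I=((j-4)n,(j+4)n)$. For $|y-jn|\leq n$, the $P_y$-probability of leaving $I$ to
the left is at most $\xi(y)$. Since $j$ is good, the reflection of Lemma \ref{l2}
applies with $\delta=1/2$. It gives a function $\Phi\geq-8$, equal to $0$ on the right
of $I$ and to $1$ on the left of $I$, with
\[
L\Phi(x)\leq C(n+|x-jn|)^{-\alpha}\,\ind\{x>(j-4)n\}.
\]
Let $s_1<s_1'<s_2<s_2'<\dots$ be the successive times at which the walk is alternately
on the right and on the left of $I$, and let $N$ be the number of indices $i$ with
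$s_i'\leq\rho$. The sum of the increments of $\Phi(X_t)$ over the intervals
$[s_i\wedge\rho,s_i'\wedge\rho]$ is at least $N-8\cdot\ind\{X_\rho\in I\}$. Therefore
\[
E_0[N]\leq8P_0(X_\rho\in I)+C\sum_{r\geq-4}(1+|r|)^{-\alpha}\ell_{j+r}.
\]
The point $X_{\tau_0}$ can belong to $I$ only if $j\geq-3$, while
$P_0(\zeta<\tau_0,X_\zeta\in I)\leq\lambda n^\alpha\sum_{r=-4}^3\ell_{j+r}$.

The block $B_k$ lies on the left of $I$, so it is visited only during the intervals
$[s_i',s_{i+1})$ and during $[0,s_1)$. The latter is empty if $j\leq-4$. Thus
$n^\alpha\ell_k\leq S(\ind\{j\geq-3\}+E_0[N])$, and \eqref{tri} follows from
\eqref{pass}.

\smallskip
{\em Step 3: iteration.} Since $j+r>k$ in \eqref{tri}, its iteration stops after
finitely many steps. Let $Y(k,m)=a_k\ind\{m_k=m\}$. We obtain
\begin{equation}
\label{paths}
\ell_{k}\leq\sum_{N\geq0}C^{N+1}\sum\ \prod_{s=0}^NY(k_s,\mu_s)\prod_{s=0}^{N-1}(1+|r_s|)^{-\alpha}.
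\end{equation}
Here $k_0=k$ and $k_{s+1}=k_s+\mu_s+r_s$, and the inner sum runs over the integers
$\mu_s\geq5$ and $r_s\geq-4$ for which $-3-\mu_N\leq k_N\leq0$. The right-hand side
does not depend on $\lambda$, so we can let $\lambda\to0$.

The variable $Y(k,m)$ is determined by the goodness of the indices in $[k+1,k+m]$, and
indices at distance $14$ or more involve disjoint sets of sites. Hence the factors
$Y(k_s,\mu_s)$ with $s$ in a fixed residue class modulo $20$ are independent. By
H\"older's inequality,
\[
\Big\|\prod_sY(k_s,\mu_s)\Big\|_p\leq\prod_s\|Y(0,\mu_s)\|_{20p}.
\]
If $Y(0,m)>\eta$, then either $m=5$ and the index $1$ is not good, or $m>5$ and none of
the indices $5,\dots,m-1$ is good. In both cases the probability is at most
$\eta^{m/20}$. It follows that $\|Y(0,m)\|_{20p}\leq2m^\alpha\eta^{m/(400p)}$.

Given the sequences $\mu_s$ and $r_s$, at most $2\mu_N$ values of $k$ contribute to
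\eqref{paths}. Since $\sum_r(1+|r|)^{-\alpha}<\infty$,
\[
\sum_k\|\ell_k\|_p\leq\sum_{N\geq0}\Big(C\sum_{m\geq5}m^{1+\alpha}\eta^{m/(400p)}\Big)^{N+1}.
\]
This is finite if $\eta=\eta(p,\alpha,\Lambda)$ is small enough. As
$\gamma(0,x)\leq n^\alpha\ell_k$ for $x\in B_k$ when $\lambda=0$, we have proved
\eqref{green}.
\end{proof}

\section{Scaling limit for $X_t$: the ballistic case}
\label{s5}

We now prove Theorem \ref{t3}. By reflection we can assume $v>0$. Constants may
depend on $\bb P$ in this section. We fix the exponents
\begin{equation}
\label{expo}
\begin{gathered}
\vartheta=\frac{1+\alpha}2,\qquad \epsilon=\frac{\alpha-1}{8(\alpha+1)},\qquad
\beta=\max\Big\{\frac12,2-\alpha\Big\},\\
q=\min\Big\{\alpha^2,\frac{\alpha+2}2\Big\},\qquad
p=\max\Big\{4+\frac{4\vartheta}\epsilon,\frac2{2-q}\Big\}.
\end{gathered}
\end{equation}
They satisfy $\beta<1/\alpha$, $\alpha<q<2$ and $\beta q<\alpha$. By Theorem \ref{t2}
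and Proposition \ref{p3}, the bound \eqref{green} holds, and so $U_0\in L^p$.

As for nearest-neighbor walks (see \cite{Zei}), we use the mean hitting times
$T_N(x)=E_x[\tau_N]$ to build a coordinate $\Psi$ with $L\Psi=1$. We then show that
$\Psi$ is linear up to an error which is invisible on the stable scale.

\subsection{Construction of the corrector}

\begin{lemma}
\label{l3}
The difference $T_N(x)-T_N(x+1)$ converges $\bb P$-a.s. as $N\to\infty$, and
$\Delta(x)=\sup_N|T_N(x)-T_N(x+1)|$ belongs to $L^4$.
\end{lemma}

\begin{proof}
By stationarity we take $x=0$. The successive maxima of the walk form an increasing
Markov chain with kernel $K(y,\cdot)=P_y(X_{\tau_y}\in\cdot)$. For $z\geq1$,
\begin{equation}
\label{lad}
K(y,y+z)\geq cz^{-1-\alpha},\qquad K\big(y,[y+z,\infty)\big)\leq CU_yz^{-\alpha}.
\end{equation}
For $y\geq-1$, let $\nu_y=P_0(X_{\tau_y}\in\cdot)-P_1(X_{\tau_y}\in\cdot)$ and
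$d(y)=\sum_x|\nu_y(x)|\leq2$. Then
\begin{equation}
\label{nu}
\nu_y=\ind_{(y,\infty)}\nu_{y-1}+\nu_{y-1}(y)K(y,\cdot),\qquad
T_N(0)-T_N(1)=\sum_{y=0}^N\nu_{y-1}(y)U_y .
\end{equation}
In particular $d$ is non-increasing. Let $A=\sup_{y\geq0}(1+y)^{-\epsilon}U_y\geq1$.
Since $\epsilon p>1$, we have $A\in L^p$. Put $r_0=C_0A^{1/\epsilon}$, with $C_0$
large, and $B=2(2r_0+3)^\vartheta$. We will prove by induction that
\begin{equation}
\label{ind}
d(y)\leq B(y+2)^{-\vartheta}.
\end{equation}
Since $\vartheta-\epsilon>1$, the series in \eqref{nu} then converges absolutely and
$\Delta(0)\leq CA^{1+\vartheta/\epsilon}\in L^4$.

The bound \eqref{ind} is trivial for $y\leq2r_0+1$. Let $y$ be larger, assume
\eqref{ind} for smaller arguments, and set $r=\lfloor y/2\rfloor\geq r_0$. Then
$U_i\leq3r^{2\epsilon}$ for $0\leq i\leq2r$.

We first bound below the probability of a minimal overshoot, in analogy with
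\cite[Lemma 3.1]{CP}. Let $0\leq x\leq k\leq2r$ and
$R=\lceil C_1r^{2\epsilon/(\alpha-1)}\rceil$. By \eqref{lad}, the chain of maxima
started at $x$ jumps from $(-\infty,k-R]$ to $(k,\infty)$ with probability at most
$Cr^{2\epsilon}R^{1-\alpha}$, which is at most $1/2$ for $C_1$ large. Otherwise it
visits $(k-R,k]$, from where it can jump directly to $k+1$. Hence
\[
P_x(X_{\tau_k}=k+1)\geq cR^{-1-\alpha}\geq\varrho:=c'r^{-1/4}.
\]

Let $l=\lfloor\sqrt r\rfloor$ and $r\leq k\leq2r-l$, and let $e(k)$ be the mass of
$|\nu_k|$ on $(k+l,\infty)$. By \eqref{lad}, \eqref{nu} and the induction hypothesis,
splitting the sum at $i=r/2$,
\[
e(k)\leq Cr^{2\epsilon}\sum_{i=0}^k\frac{d(i-1)}{(k+l-i)^{\alpha}}
\leq CBr^{2\epsilon}\big(r^{-\alpha}+r^{-\vartheta}l^{1-\alpha}\big)
\leq CBr^{2\epsilon-\alpha}.
\]
The restriction of $\nu_k$ to $(k,k+l]$ has total variation $d(k)-e(k)$. Its total mass
is at most $e(k)$ in absolute value, since $\nu_k(\bb Z)=0$. From each point of this
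interval, the law of $X_{\tau_{k+l}}$ dominates $\varrho\,\delta_{k+l+1}$. Therefore
\[
d(k+l)\leq(1-\varrho)\big(d(k)-e(k)\big)+\varrho e(k)+e(k)=(1-\varrho)d(k)+2\varrho e(k).
\]
Iterating $\lfloor r/l\rfloor$ times from $k=r$, we get
\[
d(y)\leq d(2r)\leq2e^{-cr^{1/4}}+CBr^{2\epsilon-\alpha}.
\]
As $\alpha-2\epsilon>\vartheta$, this gives \eqref{ind} if $C_0$ is large enough.
\end{proof}

Define $\Psi(x)=\lim_N\{T_N(0)-T_N(x)\}$. Its increments are stationary and bounded by
$\Delta$. By the ergodic theorem $\sum_{|y|\leq r}\Delta(y)=O(r)$ a.s., so we can pass
to the limit in the equation $LT_N=-1$, valid on $(-\infty,N]$. This gives $L\Psi=1$.
Let $\kappa=\bb E[\Psi(1)]$, and define the corrector $\chi(x)=\Psi(x)-\kappa x$.

\begin{lemma}
\label{l4}
We have $\|\chi(x+z)-\chi(x)\|_2\leq C|z|^\beta$. Moreover
$\chi(x)=o(|x|^{1/\alpha})$ $\bb P$-a.s.
\end{lemma}

\begin{proof}
Let $N\geq0$. For $M\geq N$ we have $T_M(0)=T_N(0)+E_0[T_M(X_{\tau_N})]$. Subtract
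$T_M(N+1)$ and let $M\to\infty$. By \eqref{lad},
\[
|\Psi(N+1)-T_N(0)|\leq\sum_{y>N}P_0(X_{\tau_N}>y)\Delta(y)
\leq C\sum_{y>N}\sum_{i=0}^N\frac{U_i\,\Delta(y)}{(y-i)^{\alpha}}.
\]
The $L^2$ norm of the right-hand side is at most $C(N+1)^{2-\alpha}$.

Now let $T_N'$, $L'$, $\gamma'$ refer to the environment in which $\omega_y$ has been
replaced by an independent copy. The Efron--Stein inequality \cite{Ste} states that
$\operatorname{Var}T_N(0)\leq\frac12\sum_y\|T_N'(0)-T_N(0)\|_2^2$. Only the sites
$y\leq N$ contribute. The two walks agree until they hit $y$, so $T_N'-T_N$ is bounded.
It vanishes on $(N,\infty)$, and $L'(T_N'-T_N)=(L-L')T_N$ vanishes on $(-\infty,N]$
except at $y$. The expected number of visits to $y$ before $\tau_N$ is at most
$\sum_{i=0}^N\gamma'(i,y)$, so Dynkin's formula gives
\[
|T_N'(0)-T_N(0)|\leq\big|(L-L')T_N(y)\big|\sum_{i=0}^N\gamma'(i,y).
\]
By Lemma \ref{l3}, the first factor has $L^4$ norm at most
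$C\sum_{z\neq0}|z|^{-\alpha}$. By \eqref{green} and stationarity, the $L^4$ norms of
the second factor are bounded, and their sum over $y$ is at most $C(N+1)$. Hence
$\operatorname{Var}T_N(0)\leq C(N+1)$. Since $\bb E[\Psi(N+1)]=\kappa(N+1)$, the first
claim follows.

Decomposing $[0,x]$ into dyadic intervals, we obtain
\[
\Big\|\max_{|x|\leq2^k}|\chi(x)|\Big\|_2\leq C\sum_{i=0}^k2^{(k-i)/2}2^{i\beta}\leq C(k+1)2^{k\beta}.
\]
As $\beta<1/\alpha$, the second claim follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Tightness and identification of the limit}

\begin{proof}[Proof of Theorem \ref{t3}]
Consider the $P_0$-martingale $M_t=\chi(X_t)-\sum_{s<t}L\chi(X_s)$. The equation
$L\Psi=1$ gives
\begin{equation}
\label{dec}
\kappa X_t-t=\kappa N_t+M_t-\chi(X_t).
\end{equation}
By Theorem \ref{t1} and Lemma \ref{l4}, $\chi(X_t)=o(t^{1/\alpha})$. To estimate $M_t$,
define the stationary sequences
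\[
H(y)=\sum_z\omega_y(z)|\chi(y+z)-\chi(y)|^q,\qquad g(y)=\sum_{i\geq y}\gamma(i,y).
\]
Then $G(0,y)\leq g(y)$, and $g(0)\in L^p$ by \eqref{green}. By Lemma \ref{l4},
$\|H(0)\|_{2/q}\leq C\sum_{z\neq0}|z|^{\beta q-1-\alpha}<\infty$. By H\"older's
inequality $g(0)H(0)$ is integrable.

Let $\sigma_n$ be the exit time of $[-(v+1)n,(v+1)n]$. Since $1<q<2$, Burkholder's
inequality bounds the $q$-th moment of the supremum of a martingale by a constant times
the sum of the $q$-th moments of its increments. By the ergodic theorem,
\[
E_0\Big[\sup_t|M_{t\wedge\sigma_n}|^q\Big]\leq C\sum_{|y|\leq(v+1)n}g(y)H(y)=O(n)
\quad\bb P\text{-a.s.}
\]
Moreover $\sigma_n>n$ for all large $n$, and $1/q<1/\alpha$. The Borel--Cantelli lemma
along powers of $2$ gives $M_t=o(t^{1/\alpha})$. Dividing \eqref{dec} by $t$ and using
\eqref{mlln}, we see that $\kappa v=1$. This proves \eqref{appr}.

It remains to study $n^{-1/\alpha}N_{\lfloor nt\rfloor}$. Split the jumps according to
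whether their size exceeds $R$. In $u$ steps, the compensated sum of the small ones has
variance at most $CuR^{2-\alpha}$, and that of the large ones has first absolute moment
at most $CuR^{1-\alpha}$. By Doob's inequality, for every bounded stopping time $\sigma$,
\[
P_0\Big(\max_{s\leq u}|N_{\sigma+s}-N_\sigma|\geq R\Big)\leq CuR^{-\alpha}.
\]
Tightness follows from Aldous' criterion.

To identify the limit we use exponential martingales, as in \cite{Jar}. Let
\[
f_n(\omega,\lambda)=\sum_z\omega_0(z)\exp\big\{i\lambda n^{-1/\alpha}(z-b(\omega))\big\}.
\]
By \eqref{stab}, $|n(f_n-1)|\leq C(\lambda)$. If the limits $w_\pm$ exist, the classical
stable limit theorem gives $n(f_n-1)\to f:=w_+\psi(\lambda)+w_-\psi(-\lambda)$. Let
$\lambda(\cdot)$ be a step function with bounded support in $[0,\infty)$, and put
\[
\mc Z_n=\prod_{t\geq0}f_n\big(\theta^{X_t}\omega,\lambda(t/n)\big).
\]
For large $n$ the variables $1/\mc Z_n$ are uniformly bounded, and by the Markov
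property,
\begin{equation}
\label{expm}
E_0\Big[\mc Z_n^{-1}\exp\Big\{in^{-1/\alpha}\sum_{t\geq0}\lambda(t/n)(N_{t+1}-N_t)\Big\}\Big]=1 .
\end{equation}
By Theorem \ref{t1}, the ergodic theorem for the environment process holds
$\mathbf P$-a.s., with limit measure $\bb Q$. For each of the finitely many values of
$\lambda(\cdot)$, we apply it to $f$ and to $\sup_{m\geq m_0}|m(f_m-1)-f|$, and we let
$m_0\to\infty$. This gives
\[
\mc Z_n\to\exp\int_0^\infty\big\{W_+\psi(\lambda(s))+W_-\psi(-\lambda(s))\big\}\,ds
\quad\mathbf P\text{-a.s.}
\]
For $\bb P$-a.e. $\omega$, this holds $P_0$-a.s. for all step functions with rational
values and rational endpoints. By \eqref{expm} and bounded convergence, every limit
point has the finite-dimensional distributions of $Z_t$.
\end{proof}

\end{document}
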